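\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Homogenization in bounded domains]
{Optimal rates for periodic homogenization of state-constraint
Hamilton--Jacobi equations in bounded domains}
\author{Claude}
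\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of periodic homogenization of convex Hamilton--Jacobi equations when the state is confined to a fixed bounded domain. For the Cauchy problem, the optimal rate is $\ep^{2/3}$ in smooth domains, $\ep^{(1+\al)/(2+\al)}$ in $\mathrm{C}^{1,\al}$ domains, and $\ep^{1/2}$ in Lipschitz domains. The whole-space rate $\mathcal{O}(\ep)$ fails in every smooth bounded domain of dimension at least two. In smooth convex domains the loss is confined to a boundary layer, for which we give a sharp estimate. We also find the optimal rates for the discounted problem and, in dimension at least three, for the Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Om$ be a bounded domain in $\R^n$, and let $H=H(y,p)$ be a Hamiltonian that is periodic in $y$ and convex in $p$. For $\ep\in(0,1)$, we consider the state-constraint Cauchy problem
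\begin{equation}\label{C}
\begin{cases}
u^\ep_t+H\left(\frac x\ep,Du^\ep\right)\le0 &\text{in }\Om\times(0,\infty),\\
u^\ep_t+H\left(\frac x\ep,Du^\ep\right)\ge0 &\text{on }\ol\Om\times(0,\infty),\\
u^\ep(\cdot,0)=g &\text{on }\ol\Om,
\end{cases}\tag{C$_\ep$}
\end{equation}
the discounted state-constraint problem
\begin{equation}\label{S}
\begin{cases}
u^\ep+H\left(\frac x\ep,Du^\ep\right)\le0 &\text{in }\Om,\\
u^\ep+H\left(\frac x\ep,Du^\ep\right)\ge0 &\text{on }\ol\Om,
\end{cases}\tag{S$_\ep$}
\end{equation}
and the Dirichlet problem
\begin{equation}\label{D}
\begin{cases}
H\left(\frac x\ep,Du^\ep\right)=0 &\text{in }\Om,\\
u^\ep=g &\text{on }\partial\Om\text{ in the viscosity sense}.
\end{cases}\tag{D$_\ep$}
\end{equation}
Section \ref{sec:prelim} recalls the meaning of these boundary conditions. The last one acts as a state constraint wherever the data are not attained.

The effective Hamiltonian $\ol H(p)$ is the only constant for which the cell problem
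\begin{equation}\label{cell}
H\big(y,p+D\phi_p(y)\big)=\ol H(p)\qquad\text{in }\R^n
\end{equation}
has a periodic viscosity solution $\phi_p$. In each of the three problems, we write $u$ for the solution obtained when $H(x/\ep,p)$ is replaced by $\ol H(p)$. Our goal is to find the size of $u^\ep-u$. In the whole space it is $\mathcal O(\ep)$. We show that a boundary changes the answer, and that the change depends both on the problem and on the shape of $\Om$.

\subsection{Assumptions}
The Hamiltonian always satisfies the following conditions.
\begin{itemize}
\item[(H1)] $H\in \mathrm C(\R^n\times\R^n)$, and $y\mapsto H(y,p)$ is $\Z^n$-periodic.
\item[(H2)] $\min_y H(y,p)\to+\infty$ as $|p|\to\infty$.
\item[(H3)] $p\mapsto H(y,p)$ is convex for every $y$.
\end{itemize}
In \eqref{C} we take $g\in\Lip(\ol\Om)$. In \eqref{D} we take $g\in\mathrm C(\partial\Om)$ and require in addition that
\begin{itemize}
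\item[(H4)] $\min\ol H<0$.
\end{itemize}
The regularity of the domain is measured by a number $\al\in[0,1]$.
\begin{itemize}
\item[(A$_\al$)] $\Om$ is a bounded domain. Its boundary is Lipschitz if $\al=0$, and of class $\mathrm C^{1,\al}$ if $\al\in(0,1]$.
\end{itemize}
We use the notation
\[
\beta=\frac{1+\al}{2+\al}\in\Big[\frac12,\frac23\Big],\qquad d(x)=\dist(x,\R^n\setminus\Om).
\]
No smoothness or strict convexity of $H$ is assumed. Condition (H4) provides a strict subsolution of \eqref{D}, and hence uniqueness. It holds for eikonal equations.

\subsection{Main results}
Periodic homogenization of Hamilton--Jacobi equations goes back to \cite{LPV,Evans}. In the whole space, the first rate, $\mathcal O(\ep^{1/3})$, is due to Capuzzo-Dolcetta and Ishii \cite{CDI} and does not need convexity. For convex Hamiltonians, the bound $u^\ep-u\ge-C\ep$ was proved in \cite{MTY}, and the rate $\mathcal O(\ep|\log\ep|)$ in \cite{Cooperman}. Tran and Yu \cite{TY} then obtained the optimal rate $\mathcal O(\ep)$ by extending a theorem of Burago on periodic metrics \cite{Burago}. For convex Hamiltonians that also depend on the slow variable, Han and Jang \cite{HJ} proved the rate $\mathcal O(\ep^{1/2})$.

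State-constraint solutions were introduced by Soner \cite{Soner} and developed in \cite{CDL,Mitake}. Quantitative homogenization in the presence of a boundary has concentrated on periodically perforated domains, where the qualitative theory is due to \cite{HI,Alvarez}. In that setting, the rate $\mathcal O(\ep)$ holds under state constraints \cite{HJMT} and under Neumann conditions \cite{MN}. See also \cite{HT} for Dirichlet conditions on the holes and \cite{SY} for obstacle problems. In all these works, the set in which the state moves is invariant under lattice translations.

For the eikonal Dirichlet problem in a bounded set, the rate $\mathcal O(\ep)$ is recorded in \cite[Section 1.2]{TY} as a consequence of Burago's theorem. That deduction represents the solution by means of the distance in the whole space. It applies when the boundary data are $1$-Lipschitz for this distance, in which case the constraint plays no role. We are not aware of any rate in a fixed bounded domain when the constraint is active. The difficulty is that the whole-space theory controls the cost of an optimal curve but not its position. Such a curve may stray a distance of order one from the segment joining its endpoints, and so it may leave $\ol\Om$.

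\medskip

Our first result concerns the Cauchy problem in a general domain.

\begin{thm}\label{thm:general}
Assume {\rm(H1)--(H3)} and {\rm(A$_\al$)}, and let $u^\ep$ solve \eqref{C}. There is a constant $C$, depending only on $H$, $\Om$, $\al$ and $\Lip(g)$, such that
\[
|u^\ep(x,t)-u(x,t)|\le C\Big(\ep+(\ep t)^\beta(1+t)^{1-\beta}\Big)
\]
for all $\ep\in(0,1)$, $x\in\ol\Om$ and $t\ge0$. In particular, on bounded time intervals the rate is $\mathcal O(\ep^{2/3})$ in $\mathrm C^{1,1}$ domains and $\mathcal O(\ep^{1/2})$ in Lipschitz domains.
\end{thm}

Cutting an optimal curve into short pieces, as is done in \cite{HJ}, leads to the exponent $1/2$ however smooth the boundary is. The improvement comes from Lemma \ref{lem:side}: at a cost $\mathcal O(\ep)$, an optimal curve can be rearranged to lie on a prescribed side of any hyperplane containing its chord, up to an error $\mathcal O(\ep)$. A piece of duration $\tau$ then needs a clearance of order $\tau^{1+\al}$ from the boundary, instead of $\tau$. For $t\le 1$, the total error is $\ep t/\tau+\tau^{1+\al}$, up to $\mathcal O(\ep)$.

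In a convex domain, the loss occurs only near the boundary. For $r>0$ and $h\ge0$, put
\[
\cE(r,h)=\frac{r}{(h+r^\beta)^{1/(1+\al)}},\qquad\text{so that}\quad \cE(r,0)=r^\beta .
\]

\begin{thm}\label{thm:convex}
In the setting of Theorem \ref{thm:general}, assume further that $\Om$ is convex and $\al\in(0,1]$. Then, for $x\in\ol\Om$ and $0<t\le1/\ep$,
\[
-C\ep\le u^\ep(x,t)-u(x,t)\le C\ep+C\,\cE\big(\ep t,d(x)\big).
\]
In particular, the rate is $\mathcal O(\ep)$ on compact subsets of $\Om\times[0,\infty)$.
\end{thm}

The next theorem shows that the exponent $\beta$ is optimal for every $\al$, and that the profile $\cE$ is optimal in both of its variables.

\begin{thm}\label{thm:sharp}
Let $n\ge2$. Suppose that either
\begin{itemize}
\item[(a)] $\al=1$ and $\Om$ is an arbitrary bounded domain of class $\mathrm C^2$, or
\item[(b)] $\al\in[0,1]$ and $\Om=\{|x_1|^{1+\al}+(x_2-1)^2+x_3^2+\dots+x_n^2<1\}$.
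\end{itemize}
Then there are a real analytic Hamiltonian satisfying {\rm(H1)--(H3)} with $D^2_pH=I$, a point $x_0\in\partial\Om$, an inward unit vector $\nu$, and $c>0$ with the following property. For $g\equiv0$ in \eqref{C}, we have $u\equiv0$ and
\[
u^\ep(x_0+h\nu,t)\ge c\,\cE(\ep t,h)-\ep
\]
whenever $\ep\in(0,1)$, $t>0$, $h\ge0$ and $x_0+h\nu\in\ol\Om$. In particular, $u^\ep(x_0,1)\ge c\ep^\beta-\ep$.
\end{thm}

The domains in (b) are convex and satisfy (A$_\al$). In both cases, $d(x_0+h\nu)$ is comparable to $h$ for small $h$. By (a), the exponent $2/3$ cannot be improved in any smooth bounded domain, not even in a disk.

For the discounted problem, smoothness of the boundary does not help.

\begin{thm}\label{thm:discount}
Assume {\rm(A$_0$)}, and let $u^\ep$ solve \eqref{S}.
\begin{itemize}
\item[(i)] Under {\rm(H1)--(H3)}, we have $\|u^\ep-u\|_{L^\infty(\Om)}\le C\ep^{1/2}$, where $C$ depends only on $H$ and $\Om$.
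\item[(ii)] Let $n\ge2$ and $H(y,p)=\frac12|p+(1+\cos2\pi y_2)e_1|^2-\frac12$. Then there is $c>0$ such that $\|u^\ep-u\|_{L^\infty(\Om)}\ge c\ep^{1/2}$ for all $\ep\in(0,1)$.
\end{itemize}
\end{thm}

For the Dirichlet problem, positive curvature restores the whole-space rate. We call $\Om$ \emph{uniformly convex} if there is $\kappa_0>0$ such that
\begin{equation}\label{uc}
d\big((1-\lambda)x+\lambda y\big)\ge\kappa_0\lambda(1-\lambda)|x-y|^2\qquad\text{for }x,y\in\ol\Om,\ \lambda\in[0,1].
\end{equation}
Balls and ellipsoids have this property.

\begin{thm}\label{thm:dirichlet}
Assume {\rm(H1)--(H4)} and {\rm(A$_\al$)}, and let $u^\ep$ solve \eqref{D}. The following hold with $C$ depending only on $H$, $\Om$ and $\al$.
\begin{itemize}
\item[(i)] $\|u^\ep-u\|_{L^\infty(\Om)}\le C\ep^\beta$.
\item[(ii)] If $\al=1$ and $\Om$ is uniformly convex, then $\|u^\ep-u\|_{L^\infty(\Om)}\le C\ep$.
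\end{itemize}
If $n\ge3$, the exponent in {\rm(i)} is optimal for every $\al\in[0,1]$, even for convex domains and for the eikonal equation of a real analytic periodic Riemannian metric.
\end{thm}

Proposition \ref{prop:riem} contains the precise form of the last statement. It also shows that in a smooth nonconvex domain the error can be of order $\ep^{2/3}$ at an interior point, both for \eqref{D} and for \eqref{C}. Hence convexity cannot be dropped from Theorem \ref{thm:convex}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the control formulas and the whole-space estimates that we use. The rearrangement lemma and Theorem \ref{thm:general} are proved in Section \ref{sec:general}. Section \ref{sec:convex} contains the proofs of Theorems \ref{thm:convex} and \ref{thm:sharp}. The two static problems are treated in Sections \ref{sec:discount} and \ref{sec:dirichlet}. Section \ref{sec:discussion} gives some remarks and open questions. The lemmas of Section \ref{sec:prelim} are proved in the Appendix.

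\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $\ep$, on the point $(x,t)$, or on the duration of a curve. The \emph{speed} of a curve $\gam$ is $\|\dot\gam\|_{L^\infty}$, and a \emph{segment} is a curve with constant velocity.

\begin{defn}
Solutions are continuous up to the boundary, and all inequalities are understood in the viscosity sense. An inequality ``$\,\ge0$ on $\ol\Om$'' is tested at local minima relative to $\ol\Om$, boundary points included. A function $u^\ep\in\mathrm C(\ol\Om)$ solves \eqref{D} if it is a viscosity solution in $\Om$, satisfies $u^\ep\le g$ on $\partial\Om$, and passes the supersolution test relative to $\ol\Om$ at each boundary point where $u^\ep<g$.
\end{defn}

The regularity of $\partial\Om$ enters our estimates through the following lemma. Its first part is the interior cone condition of \cite{Soner}.

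\begin{lem}\label{lem:geom}
Assume {\rm(A$_\al$)}.
\begin{itemize}
\item[(i)] There are $\xi\in\mathrm C_c^\infty(\R^n;\R^n)$ and $\delta_0>0$, with $\delta_0\|D\xi\|_{L^\infty}\le1$, such that the map $T_\delta z=z+\delta\xi(z)$ satisfies $d(T_\delta z)\ge3\delta$ for $z\in\ol\Om$ and $0<\delta\le\delta_0$.
\item[(ii)] There are a function $\rho:\R^n\to\R$ and a bounded map $\mathbf n:\R^n\to\R^n$ such that $\ol\Om=\{\rho\le0\}$, $\rho\le-d$ on $\ol\Om$, and
\begin{equation}\label{taylor}
|\rho(z)-\rho(x)-\mathbf n(x)\cdot(z-x)|\le C|z-x|^{1+\al}\qquad\text{for }x,z\in\R^n.
\end{equation}
\item[(iii)] If $x,y\in\ol\Om$ and $z\in[x,y]$, then $\dist(z,\ol\Om)\le C|x-y|^{1+\al}$.
\end{itemize}
\end{lem}

Recall that $\ol H$ is convex and $\min_yH(y,p)\le\ol H(p)\le\max_yH(y,p)$ (see \cite{Tran}). If $H$ is superlinear in $p$, uniformly in $y$, then the Legendre transforms $L(y,v)$ of $H$ and $\ol L(v)$ of $\ol H$ are finite, continuous, and convex and superlinear in $v$. In particular, $L$ is bounded for bounded $v$, and $\ol L$ is locally Lipschitz. For an absolutely continuous curve $\gam$ on a compact interval $I$, we write
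\[
A^\ep[\gam]=\int_IL\Big(\frac{\gam(s)}\ep,\dot\gam(s)\Big)\,ds,\qquad \ol A[\gam]=\int_I\ol L(\dot\gam(s))\,ds.
\]
The next theorem is classical. We refer to \cite{Soner,CDL,Mitake} for state constraints, to \cite{Ishii,IM} for the Dirichlet problem, and to \cite{BCD,Tran} for the control formulas.

\begin{thm}\label{thm:control}
Assume {\rm(H1)--(H3)} and {\rm(A$_0$)}, together with {\rm(H4)} in the case of \eqref{D}. Each of the problems \eqref{C}, \eqref{S}, \eqref{D} satisfies the comparison principle and has a unique solution. If $H$ is superlinear, then these solutions are given respectively by
\begin{align}
u^\ep(x,t)&=\min\Big\{g(\gam(0))+A^\ep[\gam]\,:\,\gam:[0,t]\to\ol\Om,\ \gam(t)=x\Big\},\label{fC}\\
u^\ep(x)&=\min\Big\{\int_{-\infty}^0e^sL\Big(\frac\gam\ep,\dot\gam\Big)ds\,:\,\gam:(-\infty,0]\to\ol\Om,\ \gam(0)=x\Big\},\label{fS}\\
u^\ep(x)&=\min\Big\{g(\gam(0))+A^\ep[\gam]\,:\,\gam:[0,t]\to\ol\Om,\ \gam(0)\in\partial\Om,\ \gam(t)=x\Big\},\label{fD}
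\end{align}
where the curves are locally absolutely continuous and $t\ge0$ is free in \eqref{fD}. The dynamic programming principle holds in each case. The same statements are true for the effective problems, with $\ol L$ in place of $L$.
\end{thm}

We need bounds that are uniform in $\ep$. The bound on the speed of minimizers below is obtained as in \cite[Section 5]{KTT}; see also \cite[Section 2]{HJMT}.

\begin{lem}\label{lem:bounds}
In each of the three problems, the following hold with constants depending only on $H$, $\Om$ and, in the case of \eqref{C}, on $\Lip(g)$.
\begin{itemize}
\item[(i)] The functions $u^\ep$ and $u$ are Lipschitz up to the boundary, with constant $C$.
\item[(ii)] Without changing $u^\ep$ or $u$, one can replace $H$ by a superlinear Hamiltonian that satisfies the same assumptions.
\item[(iii)] If $H$ is superlinear, then every minimizer for $u^\ep$ or for $u$ has speed at most a constant $M_0$.
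\end{itemize}
\end{lem}

From now on, $H$ is superlinear. We use the whole-space theory through the following result.

\begin{thm}[{Tran and Yu \cite[Theorem 1.1]{TY}}]\label{thm:TY}
Assume {\rm(H1)--(H3)}, and let $G$ be bounded and Lipschitz on $\R^n$. For $\ep>0$, let $U^\ep$ and $U$ solve $U^\ep_t+H(x/\ep,DU^\ep)=0$ and $U_t+\ol H(DU)=0$ in $\R^n\times(0,\infty)$, with initial data $G$. Then $|U^\ep-U|\le C\ep$ on $\R^n\times[0,\infty)$, where $C$ depends only on $H$, $n$ and $\Lip(G)$.
\end{thm}

In terms of curves, the whole-space estimates read as follows.

\begin{lem}\label{lem:free}
Let $\ep,\tau>0$. If $|p|\le R$, then every absolutely continuous curve $\gam:[0,\tau]\to\R^n$ satisfies
\begin{equation}\label{calib}
A^\ep[\gam]\ge p\cdot(\gam(\tau)-\gam(0))-\tau\ol H(p)-C_R\,\ep .
\end{equation}
Moreover, for each $M>0$ there is $C$ such that the following hold for every segment $\ell:[0,\tau]\to\R^n$ of speed at most $M$.
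\begin{itemize}
\item[(i)] If $\gam(0)=\ell(0)$ and $\gam(\tau)=\ell(\tau)$, then $A^\ep[\gam]\ge\ol A[\ell]-C\ep$.
\item[(ii)] There is a curve $\eta:[0,\tau]\to\R^n$ of speed at most $C$ with $|\eta(0)-\ell(0)|\le C\ep$, $\eta(\tau)=\ell(\tau)$ and $A^\ep[\eta]\le\ol A[\ell]+C\ep$.
\end{itemize}
\end{lem}

\section{A rate of convergence in general domains}\label{sec:general}

Assumptions (H1)--(H3) and (A$_\al$) hold throughout this section. We begin by placing the curve of Lemma \ref{lem:free}(ii) on one side of its chord. We cut it at its highest point and exchange the two pieces. This cyclic shift is a classical device in the study of random walks \cite{DM,Vervaat}. The idea of reassembling a curve from lattice translates of its pieces is taken from \cite{Burago,TY}.

\begin{lem}\label{lem:side}
For each $M>0$, there is $C_1$ with the following property. Let $\ep,\tau>0$ and $\nu\in\R^n$, and let $\ell:[0,\tau]\to\R^n$ be a segment of speed at most $M$. Then there is a curve $\gam:[0,\tau]\to\R^n$ of speed at most $C_1$, with the same endpoints as $\ell$, such that
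\[
A^\ep[\gam]\le\ol A[\ell]+C_1\ep\qquad\text{and}\qquad\nu\cdot\big(\gam(s)-\ell(s)\big)\le\sqrt n\,|\nu|\,\ep\quad\text{for }s\in[0,\tau].
\]
\end{lem}

\begin{proof}
After rescaling space and time by $\ep$, we may take $\ep=1$. If $\tau\le1$, we choose $\gam=\ell$. Suppose that $\tau>1$. Let $\eta$ be given by Lemma \ref{lem:free}(ii), and put $h=\eta-\ell$. Then
\begin{equation}\label{h}
|\dot h|\le C,\qquad|h(0)|\le C,\qquad h(\tau)=0 .
\end{equation}
Let $\sigma\in[0,\tau]$ be a maximum point of $\nu\cdot h$. Choose $k_1,k_2\in\Z^n$ within distance $\sqrt n$ of $\ell(0)-\eta(\sigma)$ and $\ell(\tau)-\eta(\sigma)$, respectively. Define
\[
\zeta(s)=\begin{cases}
\eta(s^*)+k_1,\quad s^*=s+\sigma,&\text{if }0\le s\le\tau-\sigma,\\
\eta(s^*)+k_2,\quad s^*=s+\sigma-\tau,&\text{if }\tau-\sigma<s\le\tau.
\end{cases}
\]
By periodicity, the actions of the two pieces of $\zeta$ add up to $A^1[\eta]$. Put $f=\zeta-\ell$. Since $\ell$ is affine, on both pieces we have
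\[
\big|f(s)-\big(h(s^*)-h(\sigma)\big)\big|\le\sqrt n .
\]
The choice of $\sigma$ and \eqref{h} therefore give
\begin{equation}\label{f}
\nu\cdot f\le\sqrt n\,|\nu|,\qquad|f(0)|+|f(\tau)|\le C,\qquad|f(s)-f(s')|\le C(1+|s-s'|).
\end{equation}

It remains to correct the endpoints and the jump at $\tau-\sigma$. Let $E$ be the set of $s\in[0,\tau]$ within distance $1$ of $\{0,\tau-\sigma,\tau\}$. Its measure is at most $4$, and each of its components has length at least $1$. Define $\tilde f$ as follows. Outside $E$ it equals $f$. On each component of $E$ it is affine, with $\tilde f(0)=\tilde f(\tau)=0$ and $\tilde f=f$ at all other endpoints of components. By \eqref{h} and \eqref{f}, the function $\tilde f$ is Lipschitz with constant $C$, and $\nu\cdot\tilde f\le\sqrt n\,|\nu|$.

Set $\gam=\ell+\tilde f$. It coincides with $\zeta$ outside $E$, and both have bounded velocity on $E$. Hence $A^1[\gam]\le A^1[\eta]+C\le\ol A[\ell]+C$.
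\end{proof}

Taking $\nu$ normal to the boundary, we see how much clearance a segment needs.

\begin{lem}\label{lem:room}
For each $M>0$, there is $C_2=C_2(M)$ with the following property. Let $\ell:[s_0,s_1]\to\R^n$ be a segment of speed at most $M$. Assume that, for one index $i\in\{0,1\}$,
\begin{equation}\label{room}
d(\ell(s))\ge C_2\big(\ep+|s-s_i|^{1+\al}\big)\qquad\text{for all }s\in[s_0,s_1].
\end{equation}
Then there is a curve $\gam:[s_0,s_1]\to\ol\Om$ of speed at most $C_1$, with the same endpoints as $\ell$, such that $A^\ep[\gam]\le\ol A[\ell]+C_1\ep$.
\end{lem}

\begin{proof}
Let $x=\ell(s_i)$, and let $\gam$ be given by Lemma \ref{lem:side} with $\nu=\mathbf n(x)$. Both $\gam(s)$ and $\ell(s)$ lie within distance $C|s-s_i|$ of $x$. Applying \eqref{taylor} to each of them, we get
\begin{align*}
\rho(\gam(s))&\le\rho(\ell(s))+\mathbf n(x)\cdot\big(\gam(s)-\ell(s)\big)+C|s-s_i|^{1+\al}\\
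&\le-d(\ell(s))+C\big(\ep+|s-s_i|^{1+\al}\big).
\end{align*}
If $C_2$ is the last constant $C$, then $\rho(\gam(s))\le0$, that is, $\gam(s)\in\ol\Om$.
\end{proof}

The next proposition compares the two constrained actions in both directions.

\begin{prop}\label{prop:piece}
There is $\Lambda>0$ with the following property. Let $\ep,\tau>0$ satisfy
\begin{equation}\label{delta}
\delta:=\Lambda\big(\ep+\tau^{1+\al}\big)\le\delta_0,
\end{equation}
and let $\gam:[0,\tau]\to\ol\Om$ have speed at most $M_0$. Then there are curves $\ell,\tilde\gam:[0,\tau]\to\ol\Om$ of speed at most $C$, both going from $T_\delta\gam(0)$ to $T_\delta\gam(\tau)$, such that
\begin{equation}\label{piece}
\max\big\{\ol A[\ell],A^\ep[\tilde\gam]\big\}\le\min\big\{\ol A[\gam],A^\ep[\gam]\big\}+C(\ep+\delta\tau).
\end{equation}
\end{prop}

\begin{proof}
Put $x=\gam(0)$, $y=\gam(\tau)$ and $v=(y-x)/\tau$. Jensen's inequality and Lemma \ref{lem:free}(i) give
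\begin{equation}\label{chord}
\tau\ol L(v)\le\min\big\{\ol A[\gam],A^\ep[\gam]\big\}+C\ep .
\end{equation}
Let $\ell$ be the segment from $T_\delta x$ to $T_\delta y$. Then $|\dot\ell-v|\le\delta\|D\xi\|_{L^\infty}M_0$. Thus $\ell$ has speed at most $2M_0$, and
\begin{equation}\label{pushed}
\ol A[\ell]\le\tau\ol L(v)+C\delta\tau .
\end{equation}

We claim that $d(\ell(s))\ge\delta$ for all $s$ if $\Lambda$ is large. Write $\ell(s)=z+\delta\bar\xi$, where $z\in[x,y]$ and $\bar\xi\in[\xi(x),\xi(y)]$. Let $z'$ be a point of $\ol\Om$ nearest to $z$. It lies within distance $2M_0\tau$ of both $x$ and $y$. By Lemma \ref{lem:geom}(iii),
\[
|\ell(s)-T_\delta z'|\le|z-z'|+\delta|\bar\xi-\xi(z')|\le C\tau^{1+\al}+C\delta\tau ,
\]
where $C$ does not depend on $\Lambda$. Since $\tau^{1+\al}\le\delta/\Lambda\le\delta_0/\Lambda$, the right-hand side is at most $2\delta$ for large $\Lambda$. As $d(T_\delta z')\ge3\delta$, the claim follows.

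If also $\Lambda\ge C_2(2M_0)$, then $\ell$ satisfies \eqref{room}. Lemma \ref{lem:room} provides a curve $\tilde\gam$ in $\ol\Om$ with $A^\ep[\tilde\gam]\le\ol A[\ell]+C\ep$. Together with \eqref{chord} and \eqref{pushed}, this proves \eqref{piece}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $t>0$, and put
\[
\tau_0=\Big(\frac{\ep t}{1+t}\Big)^{\frac1{2+\al}},\qquad F=(\ep t)^\beta(1+t)^{1-\beta}.
\]
Then $F=\ep t/\tau_0=(1+t)\tau_0^{1+\al}$ and $\ep t\le F$. Lemma \ref{lem:bounds}(i) gives $|u^\ep-u|\le Ct$, so it is enough to consider small $\ep$.

Let $N=\lceil t/\tau_0\rceil$ and $\tau=t/N\le\tau_0$, and define $\delta$ by \eqref{delta}. Since $\tau^{1+\al}\le\ep^\beta$, we have $\delta\le\delta_0$ for small $\ep$, uniformly in $t$. Moreover,
\begin{equation}\label{total}
N\ep+(1+t)\delta\le C(\ep+F).
\end{equation}
Given a curve $\gam:[0,t]\to\ol\Om$ of speed at most $M_0$, we apply Proposition \ref{prop:piece} on each interval $[(j-1)\tau,j\tau]$. The same map $T_\delta$ is used on all these intervals, so the resulting pieces fit together. We obtain curves $P,\tilde\gam:[0,t]\to\ol\Om$ from $T_\delta\gam(0)$ to $T_\delta\gam(t)$ such that
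\begin{equation}\label{exchange}
\max\big\{\ol A[P],A^\ep[\tilde\gam]\big\}\le\min\big\{\ol A[\gam],A^\ep[\gam]\big\}+C(\ep+F).
\end{equation}

Take for $\gam$ a minimizer for $u(x,t)$. By \eqref{fC}, \eqref{total} and \eqref{exchange},
\[
u^\ep(T_\delta x,t)\le g(T_\delta\gam(0))+A^\ep[\tilde\gam]\le u(x,t)+C(\ep+F).
\]
Since $u^\ep$ is Lipschitz and $|T_\delta x-x|\le C\delta$, the same bound holds for $u^\ep(x,t)$. For the opposite inequality, we take for $\gam$ a minimizer for $u^\ep(x,t)$ and use $P$ as a competitor for $u(T_\delta x,t)$.
\end{proof}

\section{An optimal rate in convex domains}\label{sec:convex}

Suppose that $\Om$ is convex, so that $d$ is concave on $\ol\Om$. By Jensen's inequality, the effective minimizers in \eqref{fC} and \eqref{fD} can be taken to be segments. Such a segment usually has some clearance already, and we use it to reduce the number of pieces.

To move points away from the boundary, we use a dilation, as in \cite{CDL} and \cite[Section 6]{KTT}. Fix $x_c\in\Om$, and put $r_0=d(x_c)$ and $S_\mu z=z+\mu(x_c-z)$. Concavity gives
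\begin{equation}\label{dilate}
d(S_\mu z)\ge\tfrac12d(z)+\mu r_0\qquad\text{for }z\in\ol\Om,\ 0\le\mu\le\tfrac12 .
\end{equation}
In this section and in Section \ref{sec:dirichlet}, $C_2$ stands for $C_2(M_0)$.

\begin{lem}\label{lem:partition}
Let $\Om$ be convex, let $\ep\le r_0/(2C_2)$, and let $\ell:[0,t]\to\ol\Om$ be a segment of speed at most $M_0$. Let $0=s_0<\dots<s_N=t$. Assume that for each $j$ there is $i\in\{j-1,j\}$ such that
\begin{equation}\label{partition}
d(\ell(s))\ge2C_2|s-s_i|^{1+\al}\qquad\text{for all }s\in[s_{j-1},s_j].
\end{equation}
Then there is a curve $\gam:[0,t]\to\ol\Om$, whose endpoints lie within distance $C\ep$ of those of $\ell$, such that $A^\ep[\gam]\le\ol A[\ell]+CN\ep$.
\end{lem}

\begin{proof}
Let $\mu=C_2\ep/r_0$. By \eqref{dilate} and \eqref{partition}, the segment $S_\mu\ell$ satisfies \eqref{room} on each interval $[s_{j-1},s_j]$. Lemma \ref{lem:room} gives a curve $\gam$ in $\ol\Om$, with the same endpoints as $S_\mu\ell$, such that $A^\ep[\gam]\le\ol A[S_\mu\ell]+C_1N\ep$. Finally,
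\[
\ol A[S_\mu\ell]-\ol A[\ell]\le C\mu t|\dot\ell|\le C\mu\operatorname{diam}\Om\le C\ep.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $\gam$ be a minimizer for $u^\ep(x,t)$. The segment with the same endpoints lies in $\ol\Om$ and has speed at most $M_0$. Hence Lemma \ref{lem:free}(i) gives $u(x,t)\le u^\ep(x,t)+C\ep$.

For the upper bound, we may assume that $\ep$ is small, because $|u^\ep-u|\le Ct$ and $t\le1/\ep$. First let $x\in\Om$, and let $\ell$ be a minimizing segment for $u(x,t)$. By concavity, $d(\ell(s))\ge d(x)s/t$. Put
\[
\kappa=\frac{1+\al}\al,\qquad N=\bigg\lceil\kappa t\Big(\frac{2C_2}{d(x)}\Big)^{\frac1{1+\al}}\bigg\rceil,\qquad s_j=t\Big(\frac jN\Big)^\kappa .
\]
If $s=tr^\kappa\in[s_{j-1},s_j]$, then $s-s_{j-1}\le\kappa tr^{\kappa-1}/N$. Since $(\kappa-1)(1+\al)=\kappa$, we find
\[
2C_2(s-s_{j-1})^{1+\al}\le2C_2\Big(\frac{\kappa t}N\Big)^{1+\al}\frac st\le d(x)\frac st\le d(\ell(s)).
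\]
Thus Lemma \ref{lem:partition} applies. By \eqref{fC} and the Lipschitz continuity of $g$ and $u^\ep$,
\begin{equation}\label{interior}
u^\ep(x,t)-u(x,t)\le C\ep+\frac{C\ep t}{d(x)^{1/(1+\al)}} .
\end{equation}
This is the required estimate when $d(x)\ge(\ep t)^\beta$.

Now let $x\in\ol\Om$ with $d(x)<(\ep t)^\beta$. We apply \eqref{interior} at $S_\mu x$ with $\mu=\frac12(\ep t)^\beta\le\frac12$. By \eqref{dilate} and Lipschitz continuity,
\[
u^\ep(x,t)-u(x,t)\le C\mu+C\ep+C\ep t\,\mu^{-1/(1+\al)}\le C\ep+C(\ep t)^\beta .
\]
In this case $(\ep t)^\beta\le2\,\cE(\ep t,d(x))$, which finishes the proof.
\end{proof}

\subsection{Examples with the optimal rate}\label{sub:examples}
Our examples have two families of lanes on which motion is free, in opposite directions. Changing lanes costs an amount of order $\ep$, and standing still has a positive cost per unit time. In the limit, the two motions average to a free state of rest. For $\ep>0$, a curve has to move back and forth to stay in the domain, and near a curved boundary it has to turn often. The use of disjoint cheap lanes goes back to Hedlund \cite{Hedlund}.

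Fix $k\in\Z^n\setminus\{0\}$, put $\nu=k/|k|$, and let $\omega$ be a unit vector orthogonal to $k$. For a Lipschitz curve $\gam$, we write
\[
\theta=\frac{2\pi k\cdot\gam}\ep,\qquad q=\cos\theta,\qquad
Q=\tfrac12(\nu\cdot\dot\gam)^2+\tfrac12(\omega\cdot\dot\gam-q)^2+\tfrac12\sin^2\theta .
\]
Almost everywhere, we have
\begin{equation}\label{Q}
Q\ge|\sin\theta|\,|\nu\cdot\dot\gam|=\frac\ep{2\pi|k|}|\dot q|
\qquad\text{and}\qquad
Q\ge\frac12-q\,\omega\cdot\dot\gam .
\end{equation}

\begin{lem}\label{lem:lanes}
Let $\gam$ be a Lipschitz curve on a compact interval $I$, and let $B\ge\ep+\int_IQ\,ds$.
\begin{itemize}
\item[(i)] The oscillation of $\nu\cdot\gam$ on $I$ is at most $2B$.
\item[(ii)] If $|\omega\cdot(\gam-x_0)|\le w$ on $I$ for some $x_0\in\R^n$ and $w\ge\ep$, then $\ep|I|\le CwB$, where $C$ depends only on $k$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{Q}, $\int_I|\dot q|\,ds\le2\pi|k|(B-\ep)/\ep$. The integral of $|\sin|$ over an interval of length $\pi$ equals $2$. Hence the oscillation of $\theta$ is at most $\pi+\frac\pi2\int_I|\dot q|\,ds$. Multiplying by $\ep/(2\pi|k|)$ gives (i).

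For (ii), put $z=\omega\cdot(\gam-x_0)$. We integrate the second inequality in \eqref{Q} and then integrate by parts to get
\[
\frac{|I|}2\le B+\int_Iq\dot z\,ds\le B+2w+w\int_I|\dot q|\,ds\le B+2w+\frac{2\pi|k|wB}\ep .
\]
The claim follows because $\ep\le w$ and $\ep\le B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We first choose $x_0\in\partial\Om$, $k$, $\omega$ and $K_0\ge1$ so that
\begin{equation}\label{tip}
|\omega\cdot(x-x_0)|^{1+\al}\le K_0\,\nu\cdot(x-x_0)\qquad\text{for all }x\in\ol\Om .
\end{equation}
In case (b), we take $x_0=0$, $k=e_2$, $\omega=e_1$ and $K_0=2$.

In case (a), let $z_0$ be a point of $\ol\Om$ farthest from the origin, and let $\nu_0=-z_0/|z_0|$ be the inner normal there. Then
\[
\nu_0\cdot(x-z_0)\ge\frac{|x-z_0|^2}{2|z_0|}\qquad\text{for }x\in\ol\Om .
\]
In particular, the principal curvatures at $z_0$ are positive. So, in a small neighborhood $V$ of $z_0$, the set $\ol\Om$ is the epigraph of a uniformly convex function, and the Gauss map is a local diffeomorphism. Rational directions are dense in the sphere. We can therefore find $x_0\in\partial\Om$, as close to $z_0$ as we wish, whose inner normal is $\nu=k/|k|$ for some $k\in\Z^n\setminus\{0\}$. On $\ol\Om\cap V$, uniform convexity gives $\nu\cdot(x-x_0)\ge c|x-x_0|^2$. On $\ol\Om\setminus V$, the displayed inequality gives $\nu\cdot(x-x_0)\ge c$ once $x_0$ is close enough to $z_0$. Thus \eqref{tip} holds with $\al=1$ for any unit vector $\omega\perp k$.

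Now let $b(y)=\cos(2\pi k\cdot y)$, and consider the Hamiltonian and Lagrangian
\begin{equation}\label{H0}
H_0(y,p)=\tfrac12|p+b(y)\omega|^2-\tfrac12,\qquad
L_0(y,v)=\tfrac12|v-b(y)\omega|^2+\tfrac12\big(1-b(y)^2\big).
\end{equation}
Since $H_0(\cdot,0)\le0$, we have $\ol H_0(0)\le0$, and hence $\ol L_0\ge0$. For $\ep=1$, a line with velocity $\pm\omega$ in a hyperplane where $b=\pm1$ has zero action. Letting $\tau\to\infty$ in Lemma \ref{lem:free}(i), we get $\ol L_0(\pm\omega)\le0$. By convexity,
\begin{equation}\label{L0bar}
\ol L_0\ge0=\ol L_0(0).
\end{equation}
Therefore $u\equiv0$ when $H=H_0$ and $g\equiv0$.

Let $\gam$ be a minimizer for $u^\ep(x_0+h\nu,t)$, and put $B=u^\ep(x_0+h\nu,t)+\ep$. Since $L_0(\gam/\ep,\dot\gam)\ge Q$, Lemma \ref{lem:lanes} applies on $[0,t]$. Its first part gives $\nu\cdot(\gam-x_0)\le h+2B$. By \eqref{tip}, its second part applies with $w=(K_0(h+2B))^{1/(1+\al)}\ge\ep$. We obtain
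\[
\ep t\le CB(h+B)^{1/(1+\al)} .
\]
If $B\le(\ep t)^\beta$, this gives $B\ge c\,\cE(\ep t,h)$. Otherwise, $B>\cE(\ep t,0)\ge\cE(\ep t,h)$.
\end{proof}

\section{An optimal rate for the discounted problem}\label{sec:discount}

The weight $e^s$ in \eqref{fS} makes the order of the pieces of a curve matter. As a result, the rearrangement of Lemma \ref{lem:side} brings no gain here. For the upper bound, we freeze the weight on intervals of length $\sqrt\ep$, in the spirit of \cite{HJ}.

\begin{proof}[Proof of Theorem \ref{thm:discount}]
(i) The solutions are uniformly bounded, so we may assume that $\ep$ is small. Let $\gam:(-\infty,0]\to\ol\Om$ be a minimizer for $u(x)$ or for $u^\ep(x)$. We apply Proposition \ref{prop:piece} with $\al=0$ and $\tau=\sqrt\ep$ on each interval $I_j=[-(j+1)\tau,-j\tau]$, $j\ge0$. Then $\delta\le C\sqrt\ep$, and the error in \eqref{piece} is at most $C\ep$. The pieces fit together into curves $P$ and $\tilde\gam$ in $\ol\Om$, of bounded speed, which end at $T_\delta x$.

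Along $\gam$, $P$ and $\tilde\gam$, both Lagrangians are bounded. Replacing $e^s$ by $e^{-j\tau}$ on $I_j$ thus changes each integral over $I_j$ by at most $C\tau^2e^{-j\tau}=C\ep e^{-j\tau}$. Since $\sum_je^{-j\tau}\le C/\tau$, we obtain
\begin{align*}
\int_{-\infty}^0e^sL\Big(\frac{\tilde\gam}\ep,\dot{\tilde\gam}\Big)ds&\le\int_{-\infty}^0e^s\ol L(\dot\gam)\,ds+C\sqrt\ep,\\
\int_{-\infty}^0e^s\ol L(\dot P)\,ds&\le\int_{-\infty}^0e^sL\Big(\frac\gam\ep,\dot\gam\Big)ds+C\sqrt\ep .
\end{align*}
The two choices of $\gam$ give $u^\ep(T_\delta x)\le u(x)+C\sqrt\ep$ and $u(T_\delta x)\le u^\ep(x)+C\sqrt\ep$. Lipschitz continuity then yields (i).

\medskip

(ii) We use the notation of Section \ref{sub:examples} with $k=e_2$ and $\omega=e_1$. Then $H(y,p)=H_0(y,p+e_1)$, so that $L=L_0-v_1$ and $\ol L=\ol L_0-v_1$. Let $x_0$ be a point of $\ol\Om$ with the smallest first coordinate. For a Lipschitz curve $\gam$ in $\ol\Om$ with $\gam(0)=x_0$, the function $z=e_1\cdot(\gam-x_0)$ is bounded and nonnegative, and $z(0)=0$. Hence
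\[
-\int_{-\infty}^0e^s\dot z\,ds=\int_{-\infty}^0e^sz\,ds\ge0 .
\]
Together with \eqref{L0bar}, this shows that $u(x_0)=0$, the constant curve being optimal. For a minimizer $\gam$ of the oscillatory problem, it shows that
\[
J:=u^\ep(x_0)\ge\int_{-\infty}^0e^s(Q+z)\,ds .
\]
Let $w=\sqrt\ep/4$ and $z_w=\min\{z,w\}$. We have
\[
\frac12\le Q+q\dot z_w+\frac z{2w}\qquad\text{a.e.}
\]
Indeed, on $\{z<w\}$ this follows from \eqref{Q}, while $\dot z_w=0$ a.e.\ on $\{z\ge w\}$. Also, by \eqref{Q},
\[
\int_{-\infty}^0e^sq\dot z_w\,ds=-\int_{-\infty}^0e^s(q+\dot q)z_w\,ds\le w+\frac{2\pi w}\ep J .
\]
Consequently,
\[
\frac12\le w+\Big(1+\frac{2\pi w}\ep+\frac1{2w}\Big)J\le\frac14+\frac{CJ}{\sqrt\ep},
\]
and so $u^\ep(x_0)-u(x_0)\ge c\sqrt\ep$.
\end{proof}

\section{The case of the Dirichlet problem}\label{sec:dirichlet}

In this section, (H4) is also in force. It prevents the effective minimizers from moving slowly, which rules out the mechanism of Theorem \ref{thm:sharp} in uniformly convex domains.

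\begin{proof}[Proof of Theorem \ref{thm:dirichlet}, {\rm(i)} and {\rm(ii)}]
Choose $p_0$ with $\ol H(p_0)=-m<0$. By \eqref{calib} and \eqref{fD}, we have $u^\ep\ge\min g-C$. By Lipschitz continuity and $u^\ep\le g$ on $\partial\Om$, we have $u^\ep\le\min g+C$. The same bounds hold for $u$. We may therefore assume that $\ep$ is small.

Let $\gam:[0,t]\to\ol\Om$ be a minimizer for $u^\ep(x)$, and put $y=\gam(0)$. Then
\[
A^\ep[\gam]=u^\ep(x)-g(y)\le u^\ep(x)-u^\ep(y)\le C|x-y| .
\]
Comparing with \eqref{calib} for $p=p_0$, we get $mt\le C|x-y|+C\ep$. For a minimizer for $u(x)$, the inequality $\ol L(v)\ge p_0\cdot v+m$ gives in the same way
\begin{equation}\label{fast}
t\le C|x-y| .
\end{equation}
In both cases, $t\le C$. If $t=0$, then the solution in question equals $g(x)$, and the other solution is at most $g(x)$. So only minimizers with $t>0$ need to be considered.

\medskip

(i) Let $\gam$ be a minimizer for $u(x)$, and let $\tilde\gam$ be as in \eqref{exchange}. Since $t\le C$, both $\delta$ and $\ep+F$ are at most $C\ep^\beta$. The dynamic programming principle and Lipschitz continuity give
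\[
u^\ep(x)\le u^\ep(T_\delta y)+A^\ep[\tilde\gam]+C\delta\le g(y)+\ol A[\gam]+C\ep^\beta=u(x)+C\ep^\beta .
\]
The opposite inequality follows in the same way from a minimizer for $u^\ep(x)$ and the curve $P$.

\medskip

(ii) The bound $u\le u^\ep+C\ep$ follows from Lemma \ref{lem:free}(i), as in the proof of Theorem \ref{thm:convex}. For the other bound, let $\ell:[0,t]\to\ol\Om$ be a minimizing segment for $u(x)$, starting at $y\in\partial\Om$. By \eqref{uc} and \eqref{fast}, there is $c_0>0$ such that
\[
d(\ell(s))\ge\kappa_0\,s(t-s)\frac{|x-y|^2}{t^2}\ge c_0\,s(t-s).
\]
Let $N=\lceil2C_2/c_0\rceil$, and put $s_j=jt/(2N)$ for $0\le j\le2N$. If $j\le N$ and $s\in[s_{j-1},s_j]$, then
\[
2C_2(s-s_{j-1})^2\le2C_2\,s\,\frac t{2N}\le c_0\,s(t-s)\le d(\ell(s)).
\]
For $j>N$, the same holds with $s_j$ in place of $s_{j-1}$. As $N$ is a constant, Lemma \ref{lem:partition} provides a curve $\gam$ in $\ol\Om$, with endpoints within $C\ep$ of $y$ and $x$, such that $A^\ep[\gam]\le\ol A[\ell]+C\ep$. Arguing as in (i), we conclude that $u^\ep(x)\le u(x)+C\ep$.
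\end{proof}

The optimality statement in Theorem \ref{thm:dirichlet} follows from the next proposition, in which the third coordinate takes over the role of time. Let $n\ge3$ and $b(y)=\cos2\pi y_2$, and put
\begin{equation}\label{Hriem}
H(y,p)=\tfrac12\big(p_1+b(y)p_3\big)^2+\tfrac12\big(p_2^2+\dots+p_n^2\big)-1,\qquad g(x)=x_3+x_3^2 .
\end{equation}
The equation $H=0$ is the eikonal equation of a real analytic periodic Riemannian metric, and $\ol H(0)=-1$. We take
\[
\Om=\big\{|x_1|^{1+\al}+(x_2-1)^2+x_4^2+\dots+x_n^2<\psi(x_3)\big\},
\]
where $\psi\in\mathrm C^\infty(\R)$ is positive exactly on $(-1,3)$, has simple zeros at $-1$ and $3$, equals $1$ on $[0,1]$, and is at least $1$ on $[1,2]$. We consider two choices.
\begin{itemize}
\item[(a)] $\al\in[0,1]$, and $\psi$ is concave and equals $1$ on $[0,2]$. Then $\Om$ is convex and satisfies (A$_\al$). It is smooth if $\al=1$.
\item[(b)] $\al=1$ and $\psi(2)>1$. Then $\Om$ is smooth and $2e_3\in\Om$.
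\end{itemize}

\begin{prop}\label{prop:riem}
In both cases, there is $c>0$ such that the solution of \eqref{D} with the data \eqref{Hriem} satisfies
\[
u^\ep(2e_3)-u(2e_3)\ge c\ep^\beta-\ep\qquad\text{for }\ep\in(0,1).
\]
The solution of \eqref{C} satisfies the same inequality at $(x,t)=(2e_3,1)$.
\end{prop}

\begin{proof}
The argument is the same for the two problems, so we omit the variable $t=1$. The Lagrangian is
\[
L(y,v)=\tfrac12\Big(v_1^2+v_2^2+(v_3-bv_1)^2+\sum_{i\ge4}v_i^2\Big)+1,
\]
and completing squares gives
\begin{equation}\label{squares}
L(y,v)-v_3=\tfrac12v_2^2+\tfrac12(v_1-b)^2+\tfrac12(1-b^2)+\tfrac12(v_3-bv_1-1)^2+\tfrac12\sum_{i\ge4}v_i^2 .
\end{equation}
Since $H(\cdot,e_3)\le0$, we have $\ol L(v)\ge v_3$. The right-hand side of \eqref{squares} vanishes on lines with velocity $\pm e_1+2e_3$ in the hyperplanes where $b=\pm1$. As in the proof of \eqref{L0bar}, it follows that $\ol L(2e_3)=2$. The segment $s\mapsto2se_3$, $s\in[0,1]$, lies in $\ol\Om$ and starts at $0\in\partial\Om$. Since $g(x)\ge x_3$ and $g(0)=0$, we obtain $u(2e_3)=2$.

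Let $\gam:[0,t]\to\ol\Om$ be a minimizer for $u^\ep(2e_3)$. We use the notation of Section \ref{sub:examples} with $k=e_2$ and $\omega=e_1$. By \eqref{squares},
\[
J:=u^\ep(2e_3)-2=\gam_3(0)^2+\int_0^t\Big(L\Big(\frac\gam\ep,\dot\gam\Big)-\dot\gam_3\Big)ds\ge\gam_3(0)^2+\int_0^tQ\,ds .
\]
We may assume that $J\le1/4$, so that $\gam_3(0)\le1/2$. Since $\gam_3(t)=2$, there is an interval $I$ on which $\gam_3$ goes from $1/2$ to $1$ and stays in $[1/2,1]$. By Lemma \ref{lem:bounds}(iii), $|I|\ge1/(2M_0)$.

Put $B=J+\ep$. Since $\gam_2(t)=0$, Lemma \ref{lem:lanes}(i) gives $|\gam_2|\le2B$ on $[0,t]$. On $I$ we have $\psi(\gam_3)=1$, and therefore
\[
|\gam_1|^{1+\al}\le1-(\gam_2-1)^2\le2\gam_2\le4B .
\]
We apply Lemma \ref{lem:lanes}(ii) on $I$ with $w=(4B)^{1/(1+\al)}\ge\ep$. It yields $\ep\le CB^{1+1/(1+\al)}=CB^{1/\beta}$, which is the claim.
\end{proof}

\section{Discussions}\label{sec:discussion}

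We first note that the rate in Theorem \ref{thm:dirichlet}(ii) cannot be improved either.

\begin{rem}
Let $H(y,p)=|p|-a(y)$, where $a$ is continuous, positive, periodic and not constant. Suppose that $\|u^\ep-u\|_{L^\infty(\Om)}=o(\ep)$ along a sequence, and let $u$ be differentiable at $x\in\Om$. Then the functions $y\mapsto(u^\ep(x+\ep y)-u(x))/\ep$ converge locally uniformly to $Du(x)\cdot y$. Along a subsequence, $x/\ep\to y_0$ modulo $\Z^n$. The stability of viscosity solutions gives $a(y_0+y)=|Du(x)|$ for all $y$, a contradiction.
\end{rem}

Next, Section \ref{sec:dirichlet} has a consequence for periodic metrics.

\begin{rem}
Fix a continuous periodic Riemannian metric on $\R^n$. Let $D_R$ be the intrinsic distance that it induces on $R\,\ol\Om$, and let $\ol D$ be the intrinsic distance that its stable norm induces on $\ol\Om$. The proofs in Section \ref{sec:dirichlet} remain valid when the set $\partial\Om$ of starting points in \eqref{fD} is replaced by a single point of $\ol\Om$. With $\ep=1/R$, they give
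\[
\big|D_R(Rx,Ry)-R\,\ol D(x,y)\big|\le CR^{1/(2+\al)}\qquad\text{for }x,y\in\ol\Om,\ R>1,
\]
and a bound independent of $R$ in uniformly convex $\mathrm C^{1,1}$ domains. Thus the bounded distance theorem of Burago \cite{Burago} extends to large balls with their intrinsic distance. For $n\ge3$ it does not extend to the dilates of every smooth convex body, where the difference can be of order $R^{1/3}$.
\end{rem}

Two questions remain open. In all our examples $u^\ep$ exceeds $u$, and in convex domains the lower bound for $u^\ep-u$ in \eqref{C} is of order $\ep$.

\begin{quest}
Does the solution of \eqref{C} satisfy $u^\ep\ge u-C\ep$ on bounded time intervals in every smooth bounded domain?
\end{quest}

The example in Proposition \ref{prop:riem} needs three dimensions.

\begin{quest}
What is the optimal rate for \eqref{D} in smooth planar domains that are not uniformly convex?
\end{quest}

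\section{Appendix}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
(i) Since $\partial\Om$ is Lipschitz, there are finitely many open sets $V_i$ covering $\ol\Om$, vectors $\xi_i$, and $r>0$ such that
\[
z+s(\xi_i+w)\in\Om\qquad\text{for }z\in V_i\cap\ol\Om,\ 0<s\le r,\ |w|\le3 .
\]
Choose nonnegative functions $\chi_i\in\mathrm C_c^\infty(V_i)$ with sum $1$ on $\ol\Om$, and put $\xi=\sum_i\chi_i\xi_i$. For $z\in\ol\Om$ and $|w|\le3$, we have
\[
T_\delta z+\delta w=z+\sum_i\delta\chi_i(z)(\xi_i+w).
\]
Add the nonzero terms of this sum one at a time. If $\delta$ is small, then every intermediate point belongs to each $V_i$ with $\chi_i(z)>0$. So each step ends in $\Om$, and $d(T_\delta z)\ge3\delta$.

(ii) If $\al=0$, let $\rho$ be the signed distance to $\partial\Om$, negative in $\Om$, and let $\mathbf n=0$. If $\al>0$, take a defining function of class $\mathrm C^{1,\al}$ that is negative in $\Om$, positive outside $\ol\Om$, constant near infinity, and has nonzero gradient on $\partial\Om$. Let $\rho$ be a large multiple of it, and let $\mathbf n=D\rho$. In both cases (ii) holds, and we also have $\dist(z,\ol\Om)\le\max\{\rho(z),0\}$ on the convex hull of $\ol\Om$.

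(iii) Let $z=(1-\lambda)x+\lambda y$. Using \eqref{taylor} with base point $z$, we get
\[
\rho(z)\le(1-\lambda)\rho(x)+\lambda\rho(y)+C|x-y|^{1+\al}\le C|x-y|^{1+\al}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
(i) Choose $K\ge0$ such that $H\ge-K$ everywhere and $H(\cdot,0)\le K$. In the case of \eqref{C}, we also require that $H(\cdot,p)\le K$ for $|p|\le\Lip(g)$. The same bounds then hold for $\ol H$.

In \eqref{C}, comparison with $g\pm Kt$ gives $|u^\ep-g|\le Kt$. Comparison with time translates then gives $|u^\ep_t|\le K$. In \eqref{S}, comparison with $\pm K$ gives $|u^\ep|\le K$. Thus $H(x/\ep,Du^\ep)\le K$ in all three problems, and $|Du^\ep|\le C$ by (H2). In a bounded Lipschitz domain, the intrinsic and Euclidean distances are comparable, so (i) follows for $u^\ep$. The proof for $u$ is the same.

(ii) Let $\Phi(r)=r+\max\{r-K,0\}^2$. By (H1)--(H3), we have $H(y,p)\ge c|p|-C$. Hence $\Phi(H)$ is convex and superlinear in $p$. Since $\Phi$ is strictly increasing, \eqref{cell} shows that the effective Hamiltonian of $\Phi(H)$ is $\Phi(\ol H)$. By the proof of (i), each viscosity inequality for $u^\ep$ or $u$ compares a value of the Hamiltonian with a number $r\le K$. As $\Phi(r)=r$, these inequalities are unchanged when $H$ is replaced by $\Phi(H)$.

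(iii) Let $\gam$ be a minimizer for $u^\ep$. The dynamic programming principle holds with equality on each subinterval. Differentiating it, we see that, for a.e.\ $s$, the value $L(\gam/\ep,\dot\gam)$ equals
\[
\frac d{ds}u^\ep(\gam(s),s),\qquad u^\ep(\gam(s))+\frac d{ds}u^\ep(\gam(s)),\qquad\text{or}\qquad\frac d{ds}u^\ep(\gam(s))
\]
in the three problems, respectively. Therefore $L(\gam/\ep,\dot\gam)\le C(1+|\dot\gam|)$ a.e. Since $L$ is superlinear, $|\dot\gam|\le M_0$. The same argument applies to $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
For $|p|\le R$, coercivity bounds the gradient of the corrector $\phi_p$, and hence its oscillation, by a constant $C_R$. The function $W(x)=p\cdot x+\ep\phi_p(x/\ep)$ satisfies $H(x/\ep,DW)=\ol H(p)$. By convexity of $H$,
\[
W(\gam(\tau))-W(\gam(0))\le A^\ep[\gam]+\tau\ol H(p),
\]
which gives \eqref{calib}.

Write $x=\ell(0)$, $y=\ell(\tau)$ and $v=\dot\ell$, and choose a subgradient $p$ of $\ol L$ at $v$. Then $|p|\le R$ for some $R=R(M)$, and $p\cdot(y-x)-\tau\ol H(p)=\ol A[\ell]$. Thus (i) follows from \eqref{calib}.

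For (ii), we apply Theorem \ref{thm:TY} with $G(z)=(R+1)\min\{|z-x|,r\}$, where $r>0$. Let $\eta$ be a minimizer in the whole-space control formula for $U^\ep(y,\tau)$. As in Lemma \ref{lem:bounds}(iii), its speed is at most a constant $M'$ that depends only on $H$ and $R$. In particular, $M'$ does not depend on $r$, and we may take $r=(M+M')\tau$. Then $|\eta(0)-x|\le r$, so that
\[
(R+1)|\eta(0)-x|+A^\ep[\eta]=U^\ep(y,\tau)\le U(y,\tau)+C\ep\le\ol A[\ell]+C\ep .
\]
This gives the bound on $A^\ep[\eta]$. On the other hand, \eqref{calib} yields
\[
A^\ep[\eta]\ge\ol A[\ell]-R|\eta(0)-x|-C\ep .
\]
Combining the last two inequalities, we obtain $|\eta(0)-x|\le C\ep$.
\end{proof}

\end{document}
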